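\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{introtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Zp{\mathbb Z_p}
\def\Qp{\mathbb Q_p}
\def\Cp{\mathbb C_p}
\def\O{\mathcal O}
\def\At{\widetilde A}
\def\Bt{\widetilde B}
\def\BdR{B_{\rm dR}^+}
\def\M{\mathcal M}
\def\cN{\mathcal N}
\def\D{\mathbf D}
\def\be{\mathbf e}
\def\bff{\mathbf f}
\def\bg{\mathbf g}
\def\bn{\mathbf n}
\def\bz{\mathbf z}
\def\Os{O^*(1)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
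\DeclareMathOperator{\Frac}{Frac}

\title{Reduction modulo $p^n$ of de Rham representations:\\
a polynomial-time algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm which, from the filtered
module of any de Rham representation of the Galois group of a $p$-adic field,
computes the reduction modulo $p^n$ of a Galois-stable lattice. The answer is
an \'etale $(\varphi,\Gamma)$-module, so it records the action of the whole
Galois group, with no semisimplification. The main tool is a bound for periods
in terms of the precision needed to see that the filtered module is admissible.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\bigskip\noindent\hrulefill\bigskip

Let $p$ be a prime number, $K$ a finite extension of $\Qp$ and $G_K$ its
absolute Galois group. Let $V$ be a de Rham $\Qp$-representation of $G_K$ of
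dimension $d$, with Hodge--Tate weights in an interval of length $r\ge1$. It
becomes semi-stable over a finite Galois extension $L/K$, and is then encoded
by a filtered $(\varphi,N,\Gal(L/K))$-module $D$, that is, by a few
$d\times d$ matrices. The finite representations $T/p^nT$, where $T\subset V$
is a $G_K$-stable lattice, are notoriously hard to read from these matrices.

For $L=K$ and $n=1$, Caruso and Lubicz \cite{CL} gave a randomized algorithm of
polynomial complexity for the \emph{semisimplification} of $T/pT$. It builds a
Breuil--Kisin module, which only sees the Galois group of a Kummer tower over
$K$. For two-dimensional crystalline representations of $G_{\Qp}$, Berger
\cite{Be12} and Rozensztajn \cite{Ro} gave other algorithms for the
semisimplification. Particular families have been treated by explicit descent
of Breuil--Kisin modules, for instance in \cite{BL,Li21}. As far as we know, no
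polynomial-time algorithm was available for $T/pT$ itself. Our main result is
the following.

\begin{introtheo}\label{thm:algo}
There is a deterministic algorithm which, given the matrices of $D$ and an
integer $n\ge1$, returns the \'etale $(\varphi,\Gamma_K)$-module of $T/p^nT$
for some $G_K$-stable lattice $T\subset V$. Its running time is polynomial in
$p$, $[L:\Qp]$, $d$, $r$, $n$ and the condition number $\kappa$ of the input.
\end{introtheo}

The field cut out by $T/p^nT$ can have degree exponential in $n$ and $d$, which
is why we return a $(\varphi,\Gamma_K)$-module. The output is a finite list of
matrices of Laurent polynomials over $\Z/p^n$. It determines $T/p^nT$, and
morphisms between two such objects can be computed in polynomial time
(Proposition~\ref{prop:hom}). We do not obtain a bound polynomial in $\log p$
or $\log r$, and we have not tried to optimize the exponents.

Up to the denominators of the matrices, $\kappa$ measures how many $p$-adic
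digits are needed to be sure that $D$ is admissible
(Definition~\ref{def:kappa}). The algorithm does not need to know $\kappa$.
This number depends on the chosen basis, and every $D$ has a basis in which it
is polynomial in $p$, $[L:\Qp]$, $d$, $r$ (\S\ref{sss:converse}). No such
parameter appears in \cite{CL}. It is nevertheless unavoidable, already for the
problem considered there (\S\ref{sss:precision}).

\medskip
The condition number enters through the next statement, a quantitative
complement to the theorem of Colmez and Fontaine \cite{CF}.

\begin{introtheo}[Size of the periods]\label{thm:periods}
The representation $V$ contains a $G_K$-stable lattice whose period matrix
$\Pi$, in the given basis of $D$, satisfies $v_{s_0}(\Pi^{\pm1})\ge-c$, where
$c$ is bounded by a polynomial in $p$, $[L:\Qp]$, $d$, $r$ and $\kappa$.
\end{introtheo}

Here $v_{s_0}$ is a fixed Gauss valuation (\S\ref{sss:rings}). As a by-product,
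$T/p^nT$ depends only on the matrices of $D$ modulo $p^{n+c'}$, with $c'$
polynomial and independent of $n$ (Proposition~\ref{prop:stable}). In dimension
two, explicit bounds of this kind are due to Berger \cite{Be12} and Torti
\cite{To}; see also \cite{CT}.

From \cite{CL} we keep the general plan: compute a rational object on a domain
that stops short of the boundary of the unit disc, then find a lattice in it by
a monotone iteration. Our rational object is Berger's $(\varphi,\Gamma)$-module
over the Robba ring \cite{Be08}, restricted to a closed annulus. The iteration
is a decreasing one, inside a single finite abelian group, so that no loss of
precision accumulates. It produces an approximately stable module, which we
show to be close to a stable lattice. We also need a polynomial bound in the
overconvergence theorem of Cherbonnier and Colmez \cite{CC}. Explicit radii for
general representations were given by Gao \cite{Ga}; we deduce the bound we
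need from Theorem~\ref{thm:periods}.

Section~\ref{sec:theory} contains the estimates, including the proof of
Theorem~\ref{thm:periods}. Section~\ref{sec:algo} describes the algorithm and
proves Theorem~\ref{thm:algo}.

\section{Periods and $(\varphi,\Gamma)$-modules: reminders and complements}
\label{sec:theory}

We write $v$ for the valuation with $v(p)=1$. Let $L_0$ be the maximal
unramified subfield of $L$, $e=[L:L_0]$, and $\pi$ a uniformizer of $L$ with
minimal polynomial $E(u)$ over $L_0$. Fix compatible primitive $p^m$-th roots
of unity $\zeta_m$ and put $L_m=L(\zeta_m)$ for $m\ge1$. Let $H_L\subset G_L$
be the kernel of the cyclotomic character, and put $H=H_{\Qp}$,
$\delta=[H:H_L]$, $\Gamma=G_K/H_L$ and $\Gamma_K=G_K/H_K$.

A real number is \emph{moderate}, and is written $\Os$, if it is bounded by an
absolute polynomial in $p$, $[L:\Qp]$, $d$, $r$, $\kappa$. The valuation of a
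matrix is the least valuation of its entries. Tuples of vectors are written as
rows.

\subsection{The objects of $p$-adic Hodge theory that we use}

\subsubsection{Rings and valuations}\label{sss:rings}

Let $\At=W(\Cp^\flat)\supset\At^+=W(\O_{\Cp^\flat})$, $\varepsilon=(\zeta_m)_m$,
$X=[\varepsilon]-1$ and $t=\log[\varepsilon]$. A bar denotes reduction modulo
$p$, and the valuation of $\Cp^\flat$ is normalized by $v^\flat(\bar X)=1$. Let
$A^+=\Zp[[X]]$, let $A\subset\At$ be the $p$-adic completion of $A^+[1/X]$, and
let $A_L$ be the unramified extension of $A$ of degree $\delta$ attached to
$L$. We write $\D_L(T)$ for Fontaine's \'etale module over $A_L$ \cite{Fo}. For
$\rho>0$ put
\[
v_\rho\Big(\sum_kp^k[x_k]\Big)=\inf_k\big(k+\rho\,v^\flat(x_k)\big),\qquad
\rho_m=\frac1{p^{m-1}(p-1)},\qquad s_m=\tfrac23\rho_m .
\]
For a closed interval $I\subset(0,\infty)$, let $\Bt^I$ be the completion of
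$\At^+[1/p,1/[\bar X]]$ for $v_I=\min_{\rho\in I}v_\rho$. For $I=(0,s]$ we take
the inverse limit. We use the following standard facts
\cite{Be02,CC,FF,KL}.
\begin{enumerate}[(R1)]
\item The valuation $v_\rho$ is multiplicative, Galois invariant and concave in
$\rho$, and $v_\rho(\varphi x)=v_{p\rho}(x)$. The kernel of
$\varphi-1:\Bt^{[s,ps]}\to\Bt^{[s,s]}$ is $\Qp$.
\item The map $\iota_m=\varphi^{-m}:\Bt^I\to\BdR$ is defined when $\rho_m\in I$.
An element of $\Bt^I[1/t]$ lies in $\Bt^I$ if and only if all these maps send
it into $\BdR$.
\item For $I\subset(0,1)$, the ring $R^I$ of Laurent series over $\Qp$
converging on $v(X)\in I$ is a subring of $\Bt^I$, and
$\Bt^I\cap\Frac R^I=R^I$. On $R^I$ and on $A$, for $\rho<1$, one has
$v_\rho(\sum a_jX^j)=\inf_j(v(a_j)+j\rho)$.
\item If $x\in\At$ is overconvergent and extends to $\Bt^{(0,s]}$, then its
Witt expansion converges for $v_s$.
\end{enumerate}

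For $h\ge2$, call $x=\sum p^k[x_k]\in\At$ \emph{$h$-bounded} if
$v^\flat(x_k)\ge-h(k+1)$ for all $k$, that is, $v_{1/h}(x)\ge-1$. Such an $x$
converges for $\rho<1/h$, and $v_\rho(x)\ge-h\rho$. If it lies in $A$, it
belongs to $X^{-hk}A^++p^kA$ for every $k\ge1$. The product of an $h$-bounded
and an $h'$-bounded element is $(h+h')$-bounded. If $x$ is $h$-bounded and
$v^\flat(\bar x)\le h$, then $x^{-1}$ is $3h$-bounded, because
$v_{1/(3h)}(x/[\bar x]-1)\ge0$. We say that $x$ is \emph{controlled} if it is
$h$-bounded for a moderate integer $h$.

The next lemma is of a type familiar from Kedlaya's slope theory.

\begin{lemma}\label{lem:phi}
Let $s>0$ and $J=[s,ps]$.
\begin{enumerate}[(i)]
\item For every $x\in\Bt^J$ there is $a\in\Qp$ with
$v_J(x-a)\ge v_s(\varphi x-x)$.
\item If $\Psi$ is a square matrix over $\Bt^{[s,s]}$ with $v_s(\Psi-1)>0$,
there is $W$ over $\Bt^J$ with $\Psi\varphi(W)=W$ and $v_J(W-1)\ge v_s(\Psi-1)$.
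\end{enumerate}
\end{lemma}

\begin{proof}
We claim that every $z\in\Bt^{[s,s]}$ equals $\varphi w-w$ for some $w$ with
$v_J(w)\ge v_s(z)$. As $z$ is a convergent sum of terms $p^k[a]$ of valuation
at least $v_s(z)$, we may assume $z=[a]$. If $v^\flat(a)>0$, take
$w=-\sum_{j\ge0}[a^{p^j}]$. Otherwise take $w=[a^{1/p}]w'$, where $w'\in\At^+$
solves $\varphi(w')-[a^{1/p-1}]w'=1$. Now (i) follows from (R1). For (ii),
solve $\varphi w-w=1-\Psi$. Replacing $\Psi$ by $(1+w)^{-1}\Psi\varphi(1+w)$ at
least doubles $v_s(\Psi-1)$, and we iterate.
\end{proof}

Put $J_0=[s_0,ps_0]$; the only $\rho_m$ in this interval is $\rho_0$. Let
$u=[\pi^\flat]$, $\ell=e\log u$ and $\ell'=\frac{p-1}p\log X$. We normalize
$B_{\rm st}$ by $N\ell=N\ell'=-1$ and $\log p=0$.

\begin{lemma}\label{lem:log}
The following bounds hold, and do not involve $\kappa$.
\begin{enumerate}[(i)]
\item $v_{J_0}(g\ell-\ell)\ge-\Os$ for $g\in G_K$, and
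$v_{s_m}(\ell-\ell')\ge-m-\Os$ for $m\ge2$.
\item Give $\BdR/t^r=\Bt^{J_0}/E(u)^r$ the quotient of $v_{J_0}$. Then
$\iota_0(\ell)$ and the elements of $\O_L$ have valuation at least $-\Os$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ be one of the units $g\pi^\flat/\pi^\flat$ and
$(\pi^\flat)^{ep}/\bar X^{p-1}$, and write it as a root of unity times $1+x'$.
The element $(x^{1/p^2})^\sharp$ is congruent modulo $p^{1/2}$ to a unit of a
field of moderate degree, so $1/v^\flat(x')$ is moderate. As
$v_\rho([1+x']-1)\ge\min(1,\rho v^\flat(x'))$, we get
$v_{J_0}(\log[x])\ge-\Os$. To conclude, use $\varphi(\log[x])=p\log[x]$ and
$v_{s_m}(X/[\bar X]-1)\ge\frac12$.

(ii) The ring $\O_{L_0}[u]/E(u)^r$, on which the valuation is nonnegative, is
contained in $\O_L[u]/(u-\pi)^r$. On the $j$-th graded pieces the cokernel is
$\O_L/E'(\pi)^j$, so the quotient is killed by a moderate power of $p$.
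Finally, $\iota_0(\ell)=\log(\pi^e/p)+e\log(u/\pi)$.
\end{proof}

\subsubsection{Filtered modules and their periods}\label{sss:filtered}

Twisting $V$ by a power of the cyclotomic character only multiplies the action
of $\Gamma$ on $\D_L(T)$ by that character. We therefore assume that the
filtration of $D=(B_{\rm st}\otimes V)^{G_L}$ has jumps $-r_1,\dots,-r_d$ with
$0\le r_i\le r$. Fix an $L_0$-basis $(\mathsf d_j)$ of $D$. Let $\Phi$, $N$ and
$G_g$ be the matrices of $\varphi$, $N$ and $g\in\Gal(L/K)$. The filtration is
given by a matrix $F\in\GL_d(\O_L)$: the space $\Fil^{-j}D_L$ is spanned by the
columns of index $i$ with $r_i\le j$.

\begin{deftn}\label{def:kappa}
The \emph{condition number} is the least integer $\kappa\ge1$ such that:
\begin{enumerate}[(a)]
\item the matrices $\Phi^{\pm1}$, $N$ and $G_g$ have valuation at least
$-\kappa$;
\item for all $\Phi',N',F'$ congruent to $\Phi,N,F$ modulo $p^{2\kappa}$, every
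$L_0$-subspace of $D$ stable under $\varphi'$ and $N'$ satisfies $t_H\le t_N$
for the perturbed data.
\end{enumerate}
In (b), no commutation relation is imposed on $\Phi'$ and $N'$.
\end{deftn}

This number is finite. Otherwise, by compactness of the Grassmannians,
counterexamples to (b) would accumulate at a subspace stable under $\varphi$
and $N$. As $t_N$ is locally constant and $t_H$ can only increase in the limit,
this would contradict admissibility. Base changes in $\GL_d(\O_{L_0})$ do not
alter $\kappa$.

The coordinates of $x\in V\subset D\otimes B_{\rm st}$ have the form
$\exp(\ell N)\Pi(x)$, where the vector $\Pi(x)$ has entries in every $\Bt^I$.
The \emph{period matrix} $\Pi_T$ of a lattice $T$ has as columns the $\Pi(x)$
for $x$ in a basis of $T$. It is invertible over $\Bt^I[1/t]$, and
\begin{equation}\label{eq:Pi}
\Phi\,\varphi(\Pi(x))=\Pi(x),\qquad
\Pi(gx)=\exp\big((g\ell-\ell)N\big)\,G_g\,g(\Pi(x))\quad(g\in G_K).
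\end{equation}
Put $\Omega=\exp(-\iota_0(\ell)N)$ and $\Lambda=F\diag(t^{r_i})(\BdR)^d$. The
de Rham comparison says that the columns of $\iota_0(\Pi_T)$ span
$\Omega\Lambda$. By (R2),
\begin{equation}\label{eq:local}
\Pi_T\cdot(\Bt^{J_0})^d=\{\eta\in(\Bt^{J_0})^d:\iota_0(\eta)\in\Omega\Lambda\}.
\end{equation}
The condition on the right only involves $\iota_0(\eta)$ modulo $t^r$.

\subsection{The size of the periods}

\subsubsection{The basis provided by Breuil--Kisin theory}

\begin{lemma}\label{lem:kisin}
For every $G_K$-stable lattice $T$ there is a basis of $D$ in which
$v_{J_0}(\Pi_T)$, $v_{s_0}(\Pi_T^{-1})$, $v(\Phi^{\pm1})$ and $v(N)$ are at
least $-\Os$. This bound does not involve $\kappa$.
\end{lemma}

\begin{proof}
Let $\mathfrak S=\O_{L_0}[[u]]$. By \cite[1.2.6, 2.1.5, 2.1.15]{Ki} there is a
Breuil--Kisin module $\mathfrak M$ of height at most $r$ with
$T=\mathrm{Hom}_{\mathfrak S,\varphi}(\mathfrak M,\At^+)$ and
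$(\mathfrak M/u\mathfrak M)[1/p]=D^*$. Moreover, the term constant in $\ell$ of
the pairing $V\times D^*\to B_{\rm st}$ is evaluation on the
$\varphi$-equivariant lift of $D^*$ over the open unit disc; see
\cite[\S2.3 and \S3.1]{Li13} for this compatibility.

Choose a basis of $\mathfrak M$, and the dual basis of $D$. We obtain matrices
$\Psi$ over $\mathfrak S$, $Z$ over $\At^+$ and $\Xi\equiv1\bmod u$ over
$L_0[[u]]$, with $E(u)^r\Psi^{-1}$ integral and $Z\in\GL_d(\At)$, such that
\[
\varphi(Z)=\Psi Z,\qquad \varphi(\Xi)\Psi=\Psi(0)\Xi,\qquad
\Phi=\Psi(0)^{-1},\qquad \Pi_T=\Xi Z.
\]
In particular $v(\Phi^{\pm1})\ge-r$. The matrix $\Xi$ is the limit of the
sequence $\Xi_0=1$, $\Xi_{j+1}=\Phi\varphi(\Xi_j)\Psi$, and
$\Xi_{j+1}-\Xi_j$ has entries in $p^{-r(j+1)}u^{p^j}\mathfrak S$. Since
$v_{J_0}(u)=2/(3e)$, we get $v_{J_0}(\Pi_T)\ge-\Os$.

The series $\det\Xi$ has constant term $1$, so $v_{s_0}(\det\Xi)\le0$. Reducing
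$\varphi(\det Z)=\det\Psi\cdot\det Z$ modulo $p$ gives
$v^\flat(\det\bar Z)\le rd$, whence $v_{s_0}(\det Z)\le s_0rd$. This bounds
$\Pi_T^{-1}$.

As $\pi^{1/p}\notin L$, there is $g\in G_L$ with $g\ell-\ell=eat$ and
$a\in\Zp^\times$. By \eqref{eq:Pi}, $v_{s_0}(\exp(eatN))\ge-\Os$. Taking the
logarithm, a sum of fewer than $d$ terms, and using $v_{s_0}(t)\le2$, we obtain
the bound for $N$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:periods}}

We compare the given basis with that of Lemma~\ref{lem:kisin}. The idea that
lattices which drift apart reveal a destabilizing subobject is classical; in
this subject it appears in work of Laffaille \cite{La} and of Genestier and
Lafforgue \cite{GL}.

Let $T=\{x\in V: v_{J_0}(\Pi(gx))\ge0\text{ for all }g\in G_K\}$. By
\eqref{eq:Pi} and Lemma~\ref{lem:log}, there is a moderate $c_1$ such that
\begin{equation}\label{eq:T}
v_{J_0}(\Pi(x))\ge c_1\ \Longrightarrow\ x\in T\ \Longrightarrow\
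v_{J_0}(\Pi(x))\ge0 .
\end{equation}
Thus $T$ is a stable lattice. We mark with $\circ$ the matrices written in the
basis that Lemma~\ref{lem:kisin} attaches to $T$. After changing both bases by
elements of $\GL_d(\O_{L_0})$, that basis is $(p^{a_i}\mathsf d_i)$ with
$a_1\le\dots\le a_d$, so that $\Pi=\diag(p^{a_i})\Pi^\circ$. By \eqref{eq:T},
$|a_1|$ is moderate. It suffices to show that each gap $a_{k+1}-a_k$ is
moderate.

Choose an irrational $\tau$ with $|a_{k+1}-a_k-2\tau|<1$, and suppose that
$\tau$ exceeds all the moderate quantities below. Call \emph{small} anything of
valuation at least $\tau-\Os$. Write $D=D'\oplus D''$, where $D'$ is spanned by
the first $k$ basis vectors, and cut matrices into blocks accordingly. Since
$\varphi$ and $N$ have moderate denominators in both bases, the blocks
$\Phi_{21}$, $N_{21}$, $\Phi^\circ_{12}$ and $N^\circ_{12}$ are small.

\emph{Splitting the filtration.} Give $D_L$ the valuation
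$(x',x'')\mapsto\min(v(x'),v(x'')-\tau)$, and choose an orthogonal basis
adapted to the filtration. Let $U'$ be spanned by the basis vectors of rational
valuation, and $U''$ by the others. Then $D_L=U'\oplus U''$ as a filtered
space. Nonzero vectors of $U'$ satisfy $v(x')<v(x'')-\tau$, and those of $U''$
satisfy the opposite inequality. Hence $U'$ is the graph of a map
$S':D'_L\to D''_L$ with $v(S')\ge\tau$, and $U''$ is the graph of a map
$S'':D''_L\to D'_L$ with $v(S'')\ge-\tau$. So $S'$ and $S''^\circ$ are small.

\emph{Using the condition number.} Replace $\Phi_{21}$ and $N_{21}$ by $0$, and
$F$ by $\left(\begin{smallmatrix}1&0\\-S'&1\end{smallmatrix}\right)F$. This
perturbation is small. It makes $D'$ stable, and gives it the filtration of
$U'$. By (b), $t_H(U')\le v(\det\Phi_{11})$. On the other hand,
$t_H(U')+t_H(U'')=v(\det\Phi)=v(\det\Phi_{11})+v(\det\Phi_{22})$. Therefore
\begin{equation}\label{eq:deg}
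t_H(U'')\ge v(\det\Phi^\circ_{22}).
\end{equation}

\emph{Constructing a vector of $V$.} We measure matrices over $\BdR/t^r$ as in
Lemma~\ref{lem:log}(ii). The matrices $(\Omega^\circ)^{\pm1}$ have valuation at
least $-\Os$, and $\Omega^\circ_{12}$ is small. Hence $\Omega^\circ_{22}$ has
an inverse of valuation at least $-\Os$, and
\[
\Sigma=\Omega^\circ\binom{S''^\circ}{1}(\Omega^\circ_{22})^{-1}-\binom01
\]
is small. Lift $\Sigma$ modulo $t^r$ to a small matrix over $\Bt^{J_0}$.

Let $\Lambda''$ be the $\BdR$-lattice defined by the filtration of
$U''\simeq D''_L$. On the Fargues--Fontaine curve, modify the vector bundle of
the isocrystal with matrix $\Phi^\circ_{22}$ by the lattice
$\Omega^\circ_{22}\Lambda''$. By \eqref{eq:deg} the result has nonnegative
degree. By the classification of vector bundles \cite[Chapter 8]{FF}, it has a
nonzero section. This is a vector $\eta$ with
$\Phi^\circ_{22}\varphi(\eta)=\eta$ and
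$\iota_0(\eta)\in\Omega^\circ_{22}\Lambda''$. Scale it so that
$0\le v_{J_0}(\eta)<1$.

The vector $\eta^*=\binom0\eta+\Sigma\eta$ satisfies
$\iota_0(\eta^*)\in\Omega^\circ\Lambda^\circ$. By \eqref{eq:local},
$\eta^*=\Pi^\circ_Tz$ with $z$ over $\Bt^{J_0}$. The vector
$\Pi^\circ_T(\varphi z-z)=\Phi^\circ\varphi(\eta^*)-\eta^*$ is small for
$v_{s_0}$. By Lemma~\ref{lem:phi}(i), $z$ differs from an element of $\Qp^d$ by
a small vector. Thus there is $x\in V$ such that
$\Pi^\circ(x)-\binom0\eta$ is small.

Multiplying by $\diag(p^{a_i})$, we see that $\Pi(x)$ is small. By
\eqref{eq:T}, $x\in p^jT$ with $j\ge\tau-\Os$. Then $\Pi^\circ(x)$ is small,
which contradicts $v_{J_0}(\eta)<1$. \qed

\subsubsection{A converse, and local constancy}\label{sss:converse}

\begin{prop}\label{prop:stable}
Let $T$ be a $G_K$-stable lattice, and suppose that $v(\Phi^{\pm1})$, $v(N)$
and $v_{s_0}(\Pi_T^{\pm1})$ are at least $-c$. There is $c'$, polynomial in
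$p$, $[L:\Qp]$, $d$, $r$, $c$, such that:
\begin{enumerate}[(i)]
\item $\kappa\le c'$;
\item a filtered $(\varphi,N,\Gal(L/K))$-module with the same jumps, whose
matrices are congruent to those of $D$ modulo $p^{n+c'}$, is admissible, and
its representation has a stable lattice $T'$ with $T'/p^nT'\simeq T/p^nT$.
\end{enumerate}
\end{prop}

\begin{proof}
The denominators of the $G_g$ are bounded by \eqref{eq:Pi}. Let $\Phi',N',F'$
be congruent to $\Phi,N,F$ modulo $p^j$. Call small anything of valuation at
least $j$ minus a polynomial in the listed parameters. Put
$\Omega'=\sum_{i<d}(-\iota_0(\ell)N')^i/i!$, and lift
$\Omega'F'(\Omega F)^{-1}$ modulo $t^r$ to a matrix $\Sigma$ over $\Bt^{J_0}$
with $\Sigma-1$ small.

Consider the vector bundle defined by $\Phi'$ and $\Omega'\Lambda'$. By
\eqref{eq:local}, $\Sigma\Pi_T$ is a basis of it over $J_0$, and the Frobenius
matrix in this basis differs from $1$ by a small matrix. By
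Lemma~\ref{lem:phi}(ii) the bundle is trivial, with a basis of sections $\Pi'$
such that $\Pi'-\Pi_T$ is small. A subspace stable under $\varphi'$ and $N'$
gives a subbundle of degree $t_H-t_N$, and this degree is therefore at most
$0$. This proves (i), and admissibility in (ii). In (ii), $\Pi'$ is the period
matrix of a lattice $T'$. By \eqref{eq:Pi}, the matrices of any $g\in G_K$ in
the bases of $T$ and $T'$ differ by a small matrix.
\end{proof}

In particular, in the basis of Lemma~\ref{lem:kisin}, $\kappa$ is polynomial in
$p$, $[L:\Qp]$, $d$ and $r$.

\subsection{From filtered modules to $(\varphi,\Gamma)$-modules}

\subsubsection{An explicit field of norms}

We follow the classical arguments of Tate \cite{Ta} and Fontaine--Wintenberger
\cite{Wi}, keeping track of the constants. Let $Q_m(X)$ be the minimal
polynomial of $\zeta_m-1$ over $\Qp$.

\begin{prop}\label{prop:norms}
There are an element $y\in A_L$ and an integer $m_0\ge2$, with $p^{m_0}$
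moderate, such that:
\begin{enumerate}[(i)]
\item $(y^i)_{0\le i<\delta}$ is an $A$-basis of $A_L$, and both this basis and
its dual basis $(y_i^*)$ for the trace are controlled;
\item for $m\ge m_0$, the map $\iota_m$ induces an isomorphism
$\bigoplus_i(\Qp[X]/Q_m^r)\,y^i\to L_m[t]/t^r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G^\lambda$ be the upper ramification groups of $G_{\Qp}$. The different of
a finite extension of $\Qp$ has valuation
$\int_{-1}^\infty(1-1/o(\lambda))\,d\lambda$, where $o(\lambda)$ is the size of
the orbits of $G^\lambda$ on its embeddings. Let $\mu$ be the infimum of the
$\lambda\ge0$ for which $G^\lambda$ fixes $L$. The different of $L$ has
valuation at most $1+v(e)$, so $\mu/2\le1+v(e)$ and $p^\mu$ is moderate.

For $\lambda>\mu$, the orbits for $L_m$ and for $\Qp(\zeta_m)$ have the same
size. For $\lambda\le\mu$, those for $\Qp(\zeta_m)$ have size at least
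$p^{m-\mu-1}$. Hence the different of $L_m/\Qp(\zeta_m)$ has valuation at most
$\nu\rho_m$, where $\nu=\lceil(\mu+1)p^{\mu+1}\rceil$ is moderate. Choose $m_0$
with $\rho_{m_0}\le1/(24\nu)$ and $p^{m_0-2}\ge[L:\Qp]$. The second condition
ensures that $[L_m:\Qp(\zeta_m)]=\delta$ for $m\ge m_0$.

The map $x\mapsto(x^{1/p^{m_0}})^\sharp$ identifies
$\O_{\Cp^\flat}/\bar X^{1/\rho_{m_0}}$ with $\O_{\Cp}/p$ and sends $\bar X$ to
$\zeta_{m_0}-1$. Let $\alpha$ generate $\O_{L_{m_0}}$ over $\Zp[\zeta_{m_0}]$.
Lift its minimal polynomial modulo $p$ to a monic $P\in\Z[X][Y]$ of moderate
degree in $X$. By Hensel's lemma, for each conjugate $\alpha'$ of $\alpha$
exactly one root $z$ of $\bar P$ satisfies $v^\flat(z-\alpha')>\nu$. Distinct
conjugates differ by elements with $v^\flat\le\nu$, so we get an
$H$-equivariant bijection between conjugates and roots. The root $\bar y$
attached to $\alpha$ therefore generates $A_L/p$ over $A/p$, and
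$v^\flat(\bar P'(\bar y))\le\nu$.

The root of $P$ lifting $\bar y$ has the form
\[
y=[\bar y]+\sum_{j\ge1}b_j\,P([\bar y])^j\,P'([\bar y])^{1-2j},\qquad
b_j\in\At^+.
\]
Here $P([\bar y])\in p\At^+$ and $P'([\bar y])^{-1}$ is $3\nu$-bounded. Thus
$v_\rho(y-[\bar y])\ge\frac12$ for $\rho\le1/(12\nu)$. So $y$ and $P'(y)^{-1}$
are controlled, and Euler's formula for the dual basis gives (i).

Let $\alpha_m=\iota_m(y)\bmod t$. It is a root of $P(\zeta_m-1,Y)$, congruent
to $(\bar y^{1/p^m})^\sharp$ modulo $p^{1/2}$. Its differences with the other
roots have valuation at most $\nu\rho_m$. It is therefore the only root with
\begin{equation}\label{eq:root}
v\big(\alpha_m^{p^{m-m_0}}-\alpha\big)>\nu\rho_{m_0}.
\end{equation}
Hence $\alpha_m\in L_m$. Having $\delta$ conjugates under $H$, it generates
$L_m$ over $\Qp(\zeta_m)$. Hensel's lemma gives $\iota_m(y)\in L_m[[t]]$, and
(ii) is checked on graded pieces.
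\end{proof}

The same construction gives a generator $y_K$ of $A_K$. Conclusions (i) and
(ii) persist when $m_0$ is increased. We increase it tacitly, keeping $p^{m_0}$
moderate, so that the controlled elements met in this section converge on
$(0,s_{m_0}]$ and have valuation at least $-1$ there.

\subsubsection{Berger's construction and a controlled basis}

Let $T$ be as in Theorem~\ref{thm:periods}, and let $v^T_\rho$ denote $v_\rho$
of the coordinates in a basis of $T$. For $I\subset(0,s_{m_0}]$, consider the
$q=d\delta$ vectors
\[
\bn=\big(y^i\exp(\ell'N)\mathsf d_j\big)_{i,j}
\quad\text{of }V\otimes\Bt^I[1/t].
\]
Let $\cN^I$ be the free $R^I$-module that they span, and put
$\M^I=\cN^I\cap(V\otimes\Bt^I)$. By (R2), $\M^I$ is defined in $\cN^I$ by the
conditions $\iota_m(x)\in\Lambda$ for $\rho_m\in I$. On the vectors
$\exp(\ell'N)\mathsf d_j$, the operators $\varphi$ and $\gamma\in\Gamma$ have
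matrices
\begin{equation}\label{eq:mat}
\exp\Big(\tfrac{p-1}{p^2}\log\tfrac{\varphi(X)}{X^p}\,N\Big)\Phi
\qquad\text{and}\qquad
\exp\Big(\tfrac{p-1}{p}\log\tfrac{\gamma(X)}{X}\,N\Big)G_\gamma .
\end{equation}
In particular $\varphi^j(\bn)$ is a basis of $\cN^{I/p^j}$. We use two known
results. First, $\D_L(T)$ has a basis of overconvergent elements \cite{CC}.
Second, every overconvergent element of $\D_L(T)$ lies in $\M^{(0,s]}$ for $s$
small enough \cite[Th\'eor\`eme C]{Be08}.

If $m\ge m_0$ and $a$ is a column with $H$-invariant entries in
$\Bt^{[s_m,s_m]}$, then
\begin{equation}\label{eq:compare}
\big|v^T_{s_m}(\bn a)-v_{s_m}(a)\big|\le m\cdot\Os .
\end{equation}
Indeed, the coordinates of $\bn a$ are $\Pi_T^{-1}\exp((\ell'-\ell)N)z$, where
$z_j=\sum_ia_{ij}y^i$ and $a_{ij}=\sum_{\sigma\in H/H_L}\sigma(y_i^*z_j)$. By
\eqref{eq:Pi}, $v_{s_m}(\Pi_T^{\pm1})\ge v_{s_0}(\Pi_T^{\pm1})-m\kappa$. It
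remains to apply Theorem~\ref{thm:periods} and Lemma~\ref{lem:log}.

\begin{prop}\label{prop:basis}
The module $\D_L(T)$ has an $A$-basis $\be$ with the following properties.
\begin{enumerate}[(i)]
\item The matrix of $\varphi$, its inverse, and the matrices of all
$\gamma\in\Gamma$ and of multiplication by $y$ and $y_K$ are controlled.
\item It is a basis of $\M^I$ for every closed $I\subset(0,s_{m_0}]$, and
\eqref{eq:compare} holds with $\be$ in place of $\bn$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the operator $\psi$ to enlarge the domain of convergence. Let
$x^{(1)},\dots,x^{(d)}$ be an overconvergent $A_L$-basis, let $x$ be one of
these vectors, and put $s=s_{m_0}$. Take $j$ so large that
$x\in\M^{(0,s/p^j]}$ and $v^T_{s/p^j}(x)\ge-1$; no bound on $j$ is needed.
Write
\[
x=\sum_{0\le i<p^j}(1+X)^i\varphi^j(x_i),\qquad
x_i\in\D_L(T)\text{ overconvergent}.
\]
Every $a\in R^{(0,s/p^j]}$ is uniquely $\sum(1+X)^i\varphi^j(a_i)$ with
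$a_i\in R^{(0,s]}$, and $v_s(a_i)\ge v_{s/p^j}(a)-1$. This holds because
$X^{p^j}$ is the dominant term of $\varphi^j(X)$ at these radii, so that the
$X^i$ with $i<p^j$ form an orthogonal basis over the image of $\varphi^j$.

Apply this to the coordinates of $x$ in $\varphi^j(\bn)$. By uniqueness,
$x_i\in\cN^{(0,s]}$. Using \eqref{eq:compare} for $\varphi^{-j}(x)$ and then
for $x_i$, we find $v^T_s(x_i)\ge-\Os$, independently of $j$. For $m>m_0$,
\[
\sum_i\zeta_{m+j}^i\exp(it/p^{m+j})\,\iota_m(x_i)=\iota_{m+j}(x)\in\Lambda .
\]
The $\iota_m(x_i)$ have coordinates in $L_m[[t]]$, the lattice $\Lambda$ is
defined over $L[[t]]$, and the $\zeta_{m+j}^i$ form a basis of $L_{m+j}/L_m$.
So $\iota_m(x_i)\in\Lambda$, and $x_i\in\M^{(0,s]}$. By (R4), the coordinates
of $x_i$ in a basis of $T$ are controlled.

Expand $\det(x^{(1)},\dots,x^{(d)})$ by multilinearity and reduce modulo $p$.
For $j$ large, some matrix $W=(x^{(1)}_{i_1},\dots,x^{(d)}_{i_d})$ satisfies
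$v^\flat(\det\bar W)\le1$. Then $W^{\pm1}$ is controlled, and the columns of
$W$ form an $A_L$-basis. Let $\be$ consist of their products with the $y^i$.

The coordinates of a vector in $\be$ are obtained by applying $W^{-1}$,
multiplying by the $y_i^*$ and summing over $H/H_L$. The same holds for
$\varphi(\be)$, with $\varphi(W)$ and $\varphi(y_i^*)$. This gives (i) and the
estimate in (ii). It also shows that the coordinates of an element of $\M^I$,
which lie in $\Frac R^I$ for reasons of rank, lie in $\Bt^I$. By (R3) they lie
in $R^I$.
\end{proof}

\subsubsection{A rigidity lemma}

The following contraction argument is standard.

\begin{lemma}\label{lem:rigid}
Let $M$ be a $\varphi$-module with a basis over $A$ or over $A/p^k$, and let
$M^+$ be the $A^+$-span of the basis. Let $M'\supset p^kM$ be a
$\varphi$-stable submodule. Suppose that the matrix of $\varphi$ and a square
matrix $C$ have poles of order at most $b$ modulo $p^k$, and let $w>2b+2k$.
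\begin{enumerate}[(i)]
\item If a tuple $z$ satisfies $z\equiv\varphi(z)C\pmod{M'+X^wM^+}$, there is
$z'\equiv z\pmod{X^wM^+}$ with $z'\equiv\varphi(z')C\pmod{M'}$.
\item If $z\equiv\varphi(z)C\pmod{M'}$ and the entries of $z$ lie in
$M'+X^wM^+$, then they lie in $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $p^k$, $\varphi(X)^j$ is divisible by $X^{p(j-k)}$. For $j\ge w$ we have
$p(j-k)-2b>j$. So $z\mapsto\varphi(z)C$ is a contraction on tuples in the
compact module $(X^wM^++M')/M'$, and $z\mapsto z-\varphi(z)C$ is bijective
there.
\end{proof}

\section{The algorithm computing the reduction modulo $p^n$}\label{sec:algo}

The algorithm has three steps.

\medskip
\emph{Step 1}: compute a basis of $\M^I$ for a long closed interval $I$.

\emph{Step 2}: compute approximate generators of a stable lattice.

\emph{Step 3}: descend from $L$ to $K$, extract a basis and reduce modulo $p^n$.

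\medskip\noindent
In these steps we assume that an upper bound for $\kappa$ is known. It is used
only through condition (a) and the bound of Theorem~\ref{thm:periods}. This
assumption is removed in \S\ref{sss:certify}.

We introduce an integer $m\ge m_0+2$ and put
\[
\rho=s_m,\qquad J=[\rho,p\rho],\qquad I=[s_{3m},s_{m_0}].
\]
\emph{From now on, moderate bounds may also depend polynomially on $n$ and
$m$.} Only finitely many of them occur. They are given by polynomials that can
be read from the proofs, and we regard these as part of the algorithm. We take
the least $m$ for which $1/\rho$ exceeds all of them. Since $1/\rho$ grows
exponentially with $m$, the resulting $1/\rho$ is polynomial in the parameters
of Theorem~\ref{thm:algo}. Below, ``polynomial'' allows a dependence on
$1/\rho$, and ``moderate'' does not.

\subsection{Machine representation of the objects}

\subsubsection*{The input}

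The field $L$ is given by a generator of $\O_{L_0}$ and an Eisenstein
polynomial, and $\Gal(L/K)$ by its action on the generators. The module $D$ is
given by the $r_i$ and the matrices $\Phi$, $N$, $G_g$, $F$. The algorithm reads
the $p$-adic digits of these data as it needs them. Factorization and rings of
integers over $p$-adic fields are computed deterministically, in time
polynomial in $p$ and the size of the problem \cite{Ch,CG,Pa}; over residue
fields one uses Berlekamp's algorithm.

\subsubsection*{The group $\Gamma$ and the ring $A_L$}

The group $\Gamma$ is the inverse image of $\Gal(L_{m_0}/K)$ in
$\Gal(L/K)\times\Zp^\times$. It is topologically generated by its elements
$(g,j)$ with $j$ an integer between $1$ and $p^{m_0}+1$. We call these
\emph{the generators}.

The proof of Proposition~\ref{prop:norms} computes $\alpha$ and $P$. We get
$\iota_j(y)$ for $j\le3m$ by selecting a root with \eqref{eq:root} and lifting
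it. We also need the coordinates, in the basis $(y^i)$, of $\varphi(y)$,
$\gamma(y)$, $y_K$ and the generator of $\O_{L_0}$. Each of these is a simple
root of a known polynomial over $A^+$. The first reduces to $\bar y^p$. For the
others, express the corresponding element of $\O_{L_{m_0}}/p$ as a polynomial
in $\zeta_{m_0}-1$ and $\alpha$; this approximates the reduction closely enough
for Hensel's lemma. We lift $X$-adically, then $p$-adically. The roots and the
inverses of the derivatives are controlled, so any polynomial precision is
reached in polynomial time.

\subsubsection*{The output}

An \'etale $(\varphi,\Gamma_K)$-module, free over $A_K/p^n$, is stored in a
basis over $A/p^n=(\Z/p^n)((X))$. We give the matrices of $\varphi$, of the
generators and of multiplication by the $y_K^i$ for $i<[H:H_K]$. We also give a
bound $b$ for the poles of these matrices, and of the inverses of the Frobenius
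matrices of the module and of $A_K/p^n$. The series are truncated at $X^w$ with
$w\ge100p(b+n)$.

\begin{prop}\label{prop:hom}
These data determine the module up to isomorphism. The group of morphisms
between two modules stored with the same $y_K$ and the same generators can be
computed in polynomial time.
\end{prop}

\begin{proof}
Let $M_1,M_2$ have Frobenius matrices $\Psi_1,\Psi_2$. The matrix $Z$ of a
morphism satisfies $\varphi(Z)=\Psi_2^{-1}Z\Psi_1$. Since $X^i$ divides
$\varphi(X)^{\lceil i/p\rceil+n}$ modulo $p^n$, the order $j$ of the pole of
$Z$ satisfies $j\le(j+2b)/p+n+1$. Hence $j\le2b+2n+2$.

Conversely, let $Z$ obey this bound and satisfy the commutation relations
modulo $X^{20(b+n)}$. These are linear conditions involving only the stored
coefficients. By Lemma~\ref{lem:rigid}, $Z$ is congruent modulo $X^{19(b+n)}$
to a unique morphism of $\varphi$-modules over $A$. Its failure to commute with
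$\gamma$, or with $A_K$, is a morphism of $\varphi$-modules from
$\gamma^*M_1$, or from $A_K\otimes_AM_1$, to $M_2$. That morphism vanishes
modulo $X^{18(b+n)}$, so it is zero by the same lemma. This proves the second
assertion. Taking $Z=1$ gives the first.
\end{proof}

\subsection{Step 1: From the filtered module to a module on an annulus}

Put $\omega=\prod_{m_0<j\le3m}Q_j$ and
\[
\beta=\{a\in(A^+)^q:\ \bn a\in\M^I\}.
\]
This module contains $\omega^r(A^+)^q$, and $(A^+)^q/\beta$ has no $p$-torsion.
As $A^+$ is regular local of dimension $2$, it follows that $\beta$ is free;
the same property of $A^+$ is exploited in \cite{CL}. Let $B$ be the matrix of
a basis of $\beta$. Since $R^I/\omega^r=A^+[1/p]/\omega^r$, the tuple
$\bff=\bn B$ is a basis of $\M^I$.

Each $Q_j$ has constant term $p$. Thus $v_s(B)\ge0$ and $v_s(B^{-1})\ge-3mr$ at
both ends $s$ of $I$. Write $\bff=\be U$ with $U\in\GL_q(R^I)$. By
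\eqref{eq:compare} and Proposition~\ref{prop:basis}, $U^{\pm1}$ has valuation
at least $-\Os$ at the ends of $I$, hence on $I$ by concavity. After
multiplying $T$ and $\be$ by a power of $p$, we have a known moderate integer
$c\ge1$ with
\begin{equation}\label{eq:U}
v_I(U)\ge1,\qquad v_I(p^cU^{-1})\ge1 .
\end{equation}
The algorithm never computes $\be$ or $U$. We write $v^\be$ and $v^\bff$ for
$v_\rho$ of the coordinates in the two bases, and add an index $J$ when we use
$v_J$. Then $v^\bff\le v^\be\le v^\bff+c$.

\begin{lemma}\label{lem:step1}
For some choice of $B$, the matrices in the basis $\bff$ of $\varphi$, of the
generators, and of multiplication by $y$ and $y_K$ can be computed to any
polynomial $v_\rho$-precision in polynomial time.
\end{lemma}

\begin{proof}
The module $\beta/\omega^r(A^+)^q$ is the kernel of a linear map
\[
(\Zp[X]/\omega^r)^q\longrightarrow
\bigoplus_{m_0<j\le3m}\ \bigoplus_{i\le d}L_j[t]/t^{r_i}
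\]
between modules of polynomial rank. After inverting $p$, this map is a
coordinate projection preceded by three isomorphisms: the Chinese remainder
map, the maps of Proposition~\ref{prop:norms}(ii), and multiplication by
$F^{-1}\,\mathrm{Mat}(\varphi^{-j})\,\iota_j(\exp\ell'N)$.

These isomorphisms and their inverses have denominators of polynomial
valuation. For the first, use the resultants of the $Q_j$. The second is
triangular, and its diagonal blocks involve only $p^j$, $Q_j'(\zeta_j-1)$ and
the discriminant of $P(\zeta_j-1,Y)$. For the third, use (a). A Smith normal
form therefore gives the kernel with a polynomial loss of precision. A basis of
$\beta$ is any lift of a basis of $\beta/(p,X)\beta$, and we find one, with
polynomial entries, by working modulo $X\omega^r$.

The required matrices are $B^{-1}\,\mathrm{Mat}_\bn(\theta)\,\theta(B)$, with
$\theta(B)=B$ for the multiplications. The middle factor comes from
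\eqref{eq:mat} and our description of $A_L$. All factors converge on
$[\frac78\rho,\frac98\rho]$, which contains no $\rho_j$, with polynomially
bounded valuations. So only polynomially many digits of polynomially many
Laurent coefficients matter.
\end{proof}

\subsection{Step 2: Computing a stable lattice}

\subsubsection{Truncation}

Put $k=3q(c+n+1)$. Let $a$ be an entry of $U$, of $p^cU^{-1}$, or of one of the
controlled matrices of Proposition~\ref{prop:basis} (including those of the
$y^i$). For a suitable moderate integer $b$, there is
\begin{equation}\label{eq:trunc}
\tilde a\in X^{-b}A^+\quad\text{with}\quad v_J(a-\tilde a)\ge5k .
\end{equation}
Indeed, keep the terms $a_jX^j$ with $-b\le j\le1/s_{3m}$. Their coefficients
are integral, by \eqref{eq:U} in the first two cases. A term with $j<-b$ has
valuation at least $bs_{m_0}/2-1$ on $J$. A term with $j>1/s_{3m}$ has
valuation at least $j(\rho-s_{3m})\ge p^{2m}-1$ on $J$.

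Let $M=\D_L(T)$ and $M^+=\sum A^+e_i$. Controlled elements, such as those of
$X^{-b}A^+$, satisfy $v_J\ge-1$. Also, for $x\in M$ with controlled coordinates
and $j\ge0$, (R3) gives
\begin{equation}\label{eq:transfer}
v^\be(x)\ge k+j\ \Longrightarrow\ x\in p^kM+X^{\lceil j/\rho\rceil}M^+ .
\end{equation}

\subsubsection{The iteration}

Let $\Theta$ consist of the generators of $\Gamma$ and the multiplications by
the $y^i$, $i<\delta$. Put
\[
S_0=X^{-b}\sum A^+f_i,\qquad
S_{\min}=\big(p^{5k},X^{\lceil5k/\rho\rceil}\big)S_0,\qquad
\mathcal U=\{x\in\M^{[\rho,\rho]}:v^\bff(x)\ge4k\}.
\]
For an $A^+$-submodule $S$ of $S_0$, define the submodule
\[
\mathcal F(S)=\big\{x\in S:\ x\in X^{-b}A^+\varphi(S)+\mathcal U
\ \text{ and }\ \theta(x)\in X^{-b}S+\mathcal U
\text{ for all }\theta\in\Theta\big\}.
\]
Step 2 iterates $\mathcal F$, starting from $S_0$, until the sequence is
stationary. It returns generators $\bg$ of the limit $S$.

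The module $S_{\min}$ and its images under $X^{-b}$, $X^{-b}\varphi$ and
$\Theta$ lie in $\mathcal U$. As $\mathcal F$ preserves inclusions, all the
iterates contain $S_{\min}$. The number of iterations is therefore at most the
length of $S_0/S_{\min}$, which is polynomial.

Next, $A^+\varphi(S)=\sum_{0\le j<p}X^j\varphi(S)$. Hence $\mathcal F$ only
involves images, sums and inverse images under finitely many fixed additive maps
$S_0/S_{\min}\to\M^{[\rho,\rho]}/\mathcal U$. These maps are computed once and
for all by Lemma~\ref{lem:step1}. Each iteration is thus exact linear algebra
in finite abelian $p$-groups of polynomial length.

\begin{prop}\label{prop:lattice}
There are a $G_K$-stable lattice $T'$ with $p^cT\subset T'\subset T$, a tuple
$\bg'$ in $X^{-2b}M^+$ generating $\D_L(T')$ over $A$, and a matrix $C$ over
$X^{-b}A^+$, such that
\[
v^\be_J(\bg'-\bg)\ge3k,\qquad \bg'\equiv\varphi(\bg')\,C\pmod{p^kM}.
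\]
\end{prop}

\begin{proof}
Truncating $p^cU^{-1}$ as in \eqref{eq:trunc} gives a tuple $\tilde\be$ in
$S_0$ with $v_J^\be(\tilde\be-p^c\be)\ge5k$. Truncate also the matrices in the
relations $\be=\varphi(\be)\,\mathrm{Mat}_\be(\varphi)^{-1}$ and
$\theta(\be)=\be\,\mathrm{Mat}_\be(\theta)$. The truncated relations hold for
$\tilde\be$ up to errors with $v^\bff\ge5k-3-c\ge4k$. So the $A^+$-span of
$\tilde\be$ is fixed by $\mathcal F$, and is contained in $S$.

Since $\mathcal F(S)=S$, there are matrices $C$, $C_\theta$, $C_0$ over
$X^{-b}A^+$ such that the tuples
\begin{equation}\label{eq:rel}
\bg-\varphi(\bg)C,\qquad \theta(\bg)-\bg C_\theta,\qquad p^c\be-\bg C_0
\end{equation}
all satisfy $v^\be\ge4k$.

Write $\bg=\bff G$ and put $\tilde\bg=\be\widetilde UG$. This tuple lies in
$X^{-2b}M^+$, and $v^\be_J(\tilde\bg-\bg)\ge5k-1$. By \eqref{eq:transfer}, the
entries of $\tilde\bg-\varphi(\tilde\bg)C$ lie in
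$p^kM+X^{\lceil3k/\rho\rceil}M^+$. Lemma~\ref{lem:rigid}(i) gives
$\bg'\equiv\tilde\bg\pmod{X^{\lceil3k/\rho\rceil}M^+}$ with the two displayed
properties.

Let $M'$ be the $A$-module generated by $\bg'$ and $p^kM$. Then
$M'\subset A\varphi(M')$. As $M$ is \'etale and $A$ is a discrete valuation
ring with uniformizer $p$, these two modules have the same colength in $M$. So
they are equal, and $M'$ is an \'etale $\varphi$-module.

Replacing $\bg$ by $\bg'$ in \eqref{eq:rel} leaves $v^\be\ge2k$. By
\eqref{eq:transfer}, the tuples
\[
p^c\be,\qquad\gamma(\bg'),\qquad(y^i\bg')_{i<\delta}
\]
have entries in $M'+X^{\lceil k/\rho\rceil}M^+$. Each satisfies a congruence
$z\equiv\varphi(z)C'\pmod{p^kM}$ with $C'$ controlled. One takes respectively
$\mathrm{Mat}_\be(\varphi)^{-1}$, $\gamma(C)$, and the tensor product of $C$
with the inverse Frobenius matrix of $A_L$. By Lemma~\ref{lem:rigid}(ii), all
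these tuples lie in $M'$.

Thus $M'$ contains $p^cM$ and is stable under $A_L$ and $\Gamma$. By Fontaine's
equivalence, $M'=\D_L(T')$ for a lattice $T'$ as stated. Since $k>c$,
Nakayama's lemma shows that $\bg'$ alone generates $M'$.
\end{proof}

\subsection{Step 3: Descent and reduction modulo $p^n$}

Let $\Tr$ be the sum of the elements of $H_K/H_L\subset\Gamma$. As $A_L/A_K$ is
unramified and Galois, $\Tr$ maps $\D_L(T')$ onto $\D_K(T')$. So
$\bz'=\Tr\bg'$ generates $\D_K(T')$ over $A$; this module has rank
$q'=d[H:H_K]$. The matrix $Z'$ of $\bz'$ in the basis $\be$ is controlled. We
can compute $\bz=\Tr\bg$ and $\varphi(\bz)=\Tr\varphi(\bg)$. The matrix $Z$ of
$\bz$ in the basis $\bff$, rounded to a matrix over $\Q[X^{\pm1}]$, satisfies
$v_\rho(Z-U^{-1}Z')\ge2k$.

Perform $q'$ steps of Gaussian elimination on $Z$ over $\Q(X)$, always choosing
a pivot of least $v_\rho$. This takes polynomial time, since all entries are
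ratios of minors. It selects a $q'\times q'$ minor of least valuation. Let
$\bz_1$ and $\bz_1'$ be the subtuples given by its columns, with matrices $Z_1$
and $Z_1'$.

\begin{lemma}\label{lem:minor}
The tuple $\bz'_1$ is an $A$-basis of $\D_K(T')$. Some maximal minor of $Z_1'$
equals $p^a\xi$, where $a\le cq'$ and $\xi^{\pm1}\in A$ are controlled.
\end{lemma}

\begin{proof}
All minors below have size $q'$. Let $a$ be the least $p$-adic valuation of a
minor of $Z'$. Since $\D_K(T)$ is saturated in $M$ and $p^cT\subset T'$, we
have $a\le cq'<k$. Let $\mu$ be the least $X$-adic valuation of an entry of
$p^{-a}\bigwedge^{q'}Z'$ modulo $p$. Taking exterior powers in
$Z'\equiv\mathrm{Mat}_\be(\varphi)\varphi(Z')C\pmod{p^k}$ gives
$\mu\ge p\mu-\Os$. Hence $\mu\le\Os$.

The minors of $Z'$ are controlled, so their monomials with coefficient
divisible by $p^{a+1}$ have $v_\rho\ge a+\frac12$. The least $v_\rho$ of a
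minor of $Z'$ is therefore $a+\mu\rho<a+\frac12$. Any minor attaining it has
the form $p^a\xi$ with $v^\flat(\bar\xi)=\mu$, so that $\xi^{\pm1}$ is
controlled.

As $v_\rho(U)\ge0$, some minor of $U^{-1}Z'$ has valuation less than $a+1$.
Corresponding minors of $Z$ and $U^{-1}Z'$ differ by elements of valuation at
least $2k-q'(c+1)>a+1$. The selected minor is thus minimal for $U^{-1}Z'$ too.
By Cramer's rule, the entries of $\bz'$ are combinations of those of $\bz_1'$
with coefficients satisfying $v_\rho\ge0$. So $Z_1'$ contains a minor that is
minimal among those of $Z'$. This minor has $p$-adic valuation $a$, which shows
that $\bz_1'$ is a basis.
\end{proof}

The matrix $Z_1'$ therefore has a left inverse equal to $p^{-a}$ times a
controlled matrix, and so does $\varphi(Z_1')$. Let $\theta$ be $\varphi$, a
generator, or multiplication by some $y_K^i$. Its matrix $\Psi'_\theta$ in the
basis $\bz_1'$ has entries in $A$, and $p^a\Psi'_\theta$ is controlled. Hence
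$\Psi'_\theta$ is controlled. The same holds for $(\Psi'_\varphi)^{-1}$.

By solving linear congruences, we find a matrix $\Psi_\theta$ over
$\Z[X^{\pm1}]$, with exponents between $-1/\rho$ and $2k/\rho$, such that
\[
v^\bff\big(\theta(\bz_1)-\bz_1\Psi_\theta\big)\ge k .
\]
A solution exists, namely a truncation of $\Psi'_\theta$. Every solution
satisfies $v^\be(\bz_1'(\Psi_\theta-\Psi_\theta'))\ge k$, whence
\[
v_\rho(\Psi_\theta-\Psi'_\theta)\ge k-a-1\ge n+1 .
\]
So $\Psi_\theta\equiv\Psi'_\theta$ modulo $p^n$ and $X^w$, where
$w=\lfloor1/\rho\rfloor$. The poles modulo $p^n$ have moderate order, so this
$w$ is large enough for Proposition~\ref{prop:hom}. We return the
$\Psi_\theta$ modulo $p^n$ and $X^w$. They represent $\D_K(T'/p^nT')$.

\subsection{Complexity and precision}

\subsubsection{Running without a bound on $\kappa$}\label{sss:certify}

Let $\kappa'$ be a guess for $\kappa$ that satisfies condition (a), which is
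easily checked. Compute all moderate bounds as if $\kappa=\kappa'$. Run the
three steps with $n=1$, leaving out the trace, and stop if they fail or exceed
their predicted time. Now $Z_1$ is a square matrix over $X^{-b}A^+$. Let $\Psi$
be obtained from $\Psi_\varphi$ by deleting the monomials with $v_\rho\ge2$.
We test the following conditions, $h$ being the predicted moderate bound:
\begin{enumerate}[(1)]
\item $\Psi$ is $h$-bounded and $v^\flat(\det\bar\Psi)\le h$;
\item $\det Z_1$ has a single dominant monomial for $v_\rho$, and
$v_\rho(Z_1^{-1})\ge-k$;
\item $v_\rho(\Psi^*-\Psi)\ge1$, where
$\Psi^*=Z_1^{-1}\,\mathrm{Mat}_\bff(\varphi)\,\varphi(Z_1)$.
\end{enumerate}

\begin{lemma}\label{lem:test}
The test succeeds if $\kappa'\ge\kappa$. Whenever it succeeds, the conclusion
of Theorem~\ref{thm:periods} holds with an explicit bound, polynomial in $p$,
$[L:\Qp]$, $d$, $r$ and $\kappa'$.
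\end{lemma}

\begin{proof}
Suppose $\kappa'\ge\kappa$. The monomials kept in $\Psi$ have the same
valuations as in $\Psi'_\varphi$, and $\Psi\equiv\Psi'_\varphi$ modulo $p$ and
$X^w$. This gives (1). By Lemma~\ref{lem:minor}, $U^{-1}Z_1'$ has an inverse
over $R^{[\rho,\rho]}$ of valuation at least $-a-1$. So does its approximation
$Z_1$. This gives (2), and (3) follows from the definition of $\Psi_\varphi$.

Conversely, suppose that the test succeeds. By (1), $\Psi^{\pm1}$ is
$h'$-bounded with $h'$ moderate. By Lang's theorem there is
$W_1\in\GL_q(\At)$ with $\Psi\varphi(W_1)=W_1$. Let $w_j$ be the least value of
$v^\flat(x_i)$ for $i\le j$, over the entries $\sum p^i[x_i]$ of $W_1$. From
$\varphi(W_1)=\Psi^{-1}W_1$ we get
\[
p\,w_j\ge\min_{i\le j}\big(w_i-h'(j-i+1)\big).
\]
By induction $W_1$ is $h'$-bounded, and likewise $W_1^{-1}$. Thus
$v_J(W_1^{\pm1})\ge-\frac14$, and (3) gives
$v_\rho(W_1^{-1}\Psi^*\varphi(W_1)-1)\ge\frac12$. By Lemma~\ref{lem:phi}(ii),
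there is $W_2$ with $v_J(W_2-1)>0$ such that the tuple $\bn BZ_1W_1W_2$ of
$V\otimes\Bt^J$ is fixed by $\varphi$. By (R1) it lies in $V$.

The matrix $BZ_1W_1W_2$ and its inverse satisfy $v_\rho\ge-\Os$. So this tuple
spans a lattice $T_1$ with $v_\rho(\Pi_{T_1}^{\pm1})\ge-\Os$. By \eqref{eq:Pi}
the same kind of bound holds at $s_0$, and $gT_1\subset p^{-\Os}T_1$ for all
$g\in G_K$. The stable lattice $\sum_ggT_1$ has the required property.
\end{proof}

\subsubsection{The algorithm in summary}

\begin{enumerate}[(1)]
\item For $\kappa'=1,2,3,\dots$, run the test of \S\ref{sss:certify} until it
succeeds.
\item With the bound of Lemma~\ref{lem:test} in place of that of
Theorem~\ref{thm:periods}, choose $m_0$, $m$, $c$, $k$ and $b$.
\item Compute $\bff$ and the matrices of the operators (Step 1).
\item Iterate $\mathcal F$ and obtain $\bg$ (Step 2).
\item Select $\bz_1$ in $\Tr\bg$ and return the matrices $\Psi_\theta$ modulo
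$p^n$ and $X^w$ (Step 3).
\end{enumerate}

The loop stops at the latest when $\kappa'=\kappa$. The final run rests only on
bounds that have been verified, so its output is correct by
Proposition~\ref{prop:lattice} and Step 3. Every step is deterministic and
takes polynomial time. This proves Theorem~\ref{thm:algo}. \qed

\begin{rem}
Suppose that $V$ has coefficients in a finite extension of $\Qp$, with ring of
integers $\O$. Include the matrices of a $\Zp$-basis of $\O$ in condition (a),
replace $T$ by $\O T$, and add this basis to $\Theta$. The same proof then
yields an $\O$-lattice. For $n=1$, the decomposition of a $\varphi$-module into
simple constituents, which is the last step of \cite{CL}, is the subject of
\cite{LB}.
\end{rem}

\subsubsection{The precision required of the input}\label{sss:precision}

By Theorem~\ref{thm:periods} and Proposition~\ref{prop:stable}, $n+\Os$ digits
of the input determine a valid answer, with a constant independent of $n$. The
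dependence on $\kappa$ cannot be removed. Let $K=L=\Qp$ with $p\ge5$, let
$(r_1,r_2)=(0,3)$, and for $\mathcal L\in\Qp$ and $j$ large put
\[
\Phi=\begin{pmatrix}p^{-1}&0\\0&p^{-2}\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\p^j&0\end{pmatrix},\qquad
F=\begin{pmatrix}1&0\\p^j\mathcal L&1\end{pmatrix}.
\]
Up to isomorphism this module does not depend on $j$. It is a twist of the
semi-stable module of weight $4$ and invariant $\mathcal L$.

We have $\kappa\le j$. Indeed, after a perturbation modulo $p^{2j}$, only the
line $\Fil^0$ could violate admissibility. If it is stable under $\varphi'$, it
is congruent to $\Qp\mathsf d_1$ modulo $p^{2j}$, and then it is not stable
under $N'$.

By Breuil and M\'ezard \cite{BM}, the semisimplified reduction is reducible for
some $\mathcal L\in\Zp$ and irreducible when $v(\mathcal L)$ is very negative.
Fix one value of each kind. The two inputs agree modulo $p^{j-O(1)}$. Any
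correct algorithm must therefore read at least $j-O(1)\ge\kappa-O(1)$ digits,
even to find the semisimplification. In particular, a bound on the precision in
terms of $K$, $d$ and $r$ alone, as stated in \cite[\S2.5.2]{CL}, can only hold
for suitably chosen bases.

\begin{thebibliography}{99}
\bibitem{BL} J. Bergdall, B. Levin, \emph{Reductions of some two-dimensional
crystalline representations via Kisin modules}, arXiv:1908.09036.
\bibitem{Be02} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations
diff\'erentielles}, Invent. Math. {\bf 148} (2002).
\bibitem{Be08} L. Berger, \emph{\'Equations diff\'erentielles $p$-adiques et
$(\varphi,N)$-modules filtr\'es}, Ast\'erisque {\bf 319} (2008).
\bibitem{Be12} L. Berger, \emph{Local constancy for the reduction mod $p$ of
$2$-dimensional crystalline representations}, Bull. London Math. Soc. {\bf 44}
(2012).
\bibitem{BM} C. Breuil, A. M\'ezard, \emph{Multiplicit\'es modulaires et
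repr\'esentations de $\GL_2(\Zp)$ et de $\Gal(\bar\Q_p/\Qp)$ en $\ell=p$}, Duke
Math. J. {\bf 115} (2002).
\bibitem{CG} D. Cantor, D. Gordon, \emph{Factoring polynomials over $p$-adic
fields}, ANTS-IV (2000), 185--208.
\bibitem{CL} X. Caruso, D. Lubicz, \emph{Semi-simplifi\'ee modulo $p$ des
repr\'esentations semi-stables : une approche algorithmique}, arXiv:1309.4194.
\bibitem{CC} F. Cherbonnier, P. Colmez, \emph{Repr\'esentations $p$-adiques
surconvergentes}, Invent. Math. {\bf 133} (1998).
\bibitem{Ch} A. Chistov, \emph{Polynomial-time factoring polynomials over local
fields}, Zap. Nauchn. Sem. LOMI {\bf 192} (1991), 112--148.
\bibitem{CF} P. Colmez, J.-M. Fontaine, \emph{Construction des
repr\'esentations $p$-adiques semi-stables}, Invent. Math. {\bf 140} (2000).
\bibitem{CT} A. Conti, E. Torti, \emph{Lattices in rigid analytic
representations}, arXiv:2403.20232.
\bibitem{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels
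en th\'eorie de Hodge $p$-adique}, Ast\'erisque {\bf 406} (2018).
\bibitem{Fo} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps
locaux I}, The Grothendieck Festschrift II (1990).
\bibitem{Ga} H. Gao, \emph{Wach models and overconvergence of \'etale
$(\varphi,\Gamma)$-modules}, arXiv:1906.09117.
\bibitem{GL} A. Genestier, V. Lafforgue, \emph{Structures de Hodge--Pink pour
les $\varphi/\mathfrak S$-modules de Breuil et Kisin}, arXiv:1202.6571.
\bibitem{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory:
foundations}, Ast\'erisque {\bf 371} (2015).
\bibitem{Ki} M. Kisin, \emph{Crystalline representations and $F$-crystals},
Algebraic Geometry and Number Theory, Progr. Math. {\bf 253} (2006).
\bibitem{La} G. Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es :
le cas peu ramifi\'e}, Bull. Soc. Math. France {\bf 108} (1980).
\bibitem{LB} J. Le Borgne, \emph{Repr\'esentations galoisiennes et
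$\varphi$-modules : aspects algorithmiques}, thesis (2012).
\bibitem{Li13} T. Liu, \emph{Compatibility of Kisin modules for different
uniformizers}, arXiv:1302.1888.
\bibitem{Li21} T. Liu, \emph{Reductions of certain $3$-dimensional crystalline
representations}, arXiv:2107.11009.
\bibitem{Pa} S. Pauli, \emph{Factoring polynomials over local fields}, J.
Symbolic Comput. {\bf 32} (2001).
\bibitem{Ro} S. Rozensztajn, \emph{An algorithm for computing the reduction of
$2$-dimensional crystalline representations of $\Gal(\bar\Q_p/\Qp)$},
arXiv:1603.00763.
\bibitem{Ta} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields
(Driebergen, 1966).
\bibitem{To} E. Torti, \emph{Local constancy for reductions of two-dimensional
crystalline representations}, J. Th\'eor. Nombres Bordeaux {\bf 34} (2022).
\bibitem{Wi} J.-P. Wintenberger, \emph{Le corps des normes de certaines
extensions infinies de corps locaux ; applications}, Ann. Sci. \'Ec. Norm.
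Sup. {\bf 16} (1983).
\end{thebibliography}
\end{document}
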